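\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
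\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Vc}{\mathcal{V}}

\begin{document}

\title[Squarefree orders for reductions of CM abelian surfaces]{Squarefree orders for reductions of CM abelian surfaces mod $\fp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent Let $A$ be an abelian variety over a number field. For how many primes $\fp$ is $\#A(\F_\fp)$ squarefree? The Chebotarev density theorem suggests an answer, and Cojocaru confirmed it for elliptic curves with complex multiplication. In higher dimension, the possible square factors are too large to be controlled by that theorem, even with the Riemann hypothesis. We prove that the predicted density is correct for every absolutely simple CM abelian surface, and that it is positive unless only finitely many of the orders are squarefree. For absolutely simple CM varieties of dimension $g\ge 3$ whose endomorphisms are defined over the ground field, we prove the same statements for $g$-free orders. That case uses the recently established Riemann hypothesis for Dedekind zeta functions; the theorem on surfaces does not.
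\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a fixed abelian variety of dimension $g$ over a number field $k$. For each prime $\fp$ of good reduction, put $N_\fp=\#A(\F_\fp)$. By Weil's theorem, $N_\fp$ is asymptotic to $\Nm(\fp)^g$. One expects these integers to factor like random integers of their size, apart from the congruence biases imposed by the torsion points of $A$. A basic test of this expectation is whether they are squarefree as often as they should be. More generally, one can ask how often they are \emph{$r$-free}, meaning not divisible by the $r$th power of any prime.

The expected answer is easy to write down. If $\fp\nmid m$, then
\begin{equation}\label{eq:det}
N_\fp\equiv \det(1-\mathrm{Frob}_\fp \mid A[m]) \pmod{m}.
\end{equation}
So by the Chebotarev density theorem, the primes $\fp$ with $\ell^r\nmid N_\fp$ for all primes $\ell\le y$ have a density $\delta_r(A,y)$. Set
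\[ \delta_r(A)=\lim_{y\to\infty}\delta_r(A,y). \]
The primes for which $N_\fp$ is $r$-free have upper density at most $\delta_r(A)$. The problem is to show that they have density equal to $\delta_r(A)$.

For elliptic curves over $\Q$ with complex multiplication by a maximal order, Cojocaru \cite{Coj08} proved the expected asymptotic formula for squarefree orders. Wong \cite{Won24} has studied the same count in short intervals. For curves without CM, the formula is a conjecture; Akhtari, David, Hahn, and Thompson \cite{ADHT13} established the corresponding upper bound and proved the conjecture on average over curves.

Less is known when $g\ge 2$. Akbary and Ghioca \cite{AG12} treat questions governed by the condition that \emph{all} of $A[\ell]$ be rational over $\F_\fp$. For $\Nm(\fp)\le x$, this forces $\ell\ll\sqrt{x}$, which is about as far as the Chebotarev theorem reaches with the help of the Riemann hypothesis. By contrast, already for a surface, $\ell^2$ can divide $N_\fp$ with $\ell$ of size $x$. To our knowledge, the squarefree problem has not been solved for any absolutely simple variety of dimension at least $2$ having $\delta_2(A)>0$, with or without the Riemann hypothesis.

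We solve it for all absolutely simple surfaces with complex multiplication.

\begin{thm}\label{thm:surface} Let $A/k$ be an absolutely simple abelian surface with complex multiplication over $\overline{k}$. As $x\to\infty$,
\[ \#\{\fp:\Nm(\fp)\le x,\ N_\fp\text{ is squarefree}\}=(\delta_2(A)+o(1))\,\Li(x). \]
Moreover, $\delta_2(A)>0$ unless $N_\fp$ is squarefree for only finitely many $\fp$.
\end{thm}

The exception in the last sentence is needed, for instance when $A(k)$ has a subgroup of order $4$. In higher dimension, our method gives the following.

\begin{thm}\label{thm:general} Let $A/k$ be absolutely simple of dimension $g\ge 2$, and suppose that $\mathrm{End}_k(A)\otimes\Q$ is a CM field of degree $2g$. As $x\to\infty$,
\[ \#\{\fp:\Nm(\fp)\le x,\ N_\fp\text{ is $g$-free}\}=(\delta_g(A)+o(1))\,\Li(x). \]
Moreover, $\delta_g(A)>0$ unless $N_\fp$ is $g$-free for only finitely many $\fp$.
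\end{thm}

Both results are deduced from a bound for the contribution of the large primes $\ell$.

\begin{thm}\label{thm:tail} Let $A/k$ be as in Theorem \ref{thm:general}. For $x>x_0(A)$ and all $y\ge 2$,
\[ \#\{\fp:\Nm(\fp)\le x,\ \ell^g\mid N_\fp\text{ for some prime }\ell>y\}\ll_A \frac{x}{\log x}\Big(\frac1y+\frac{1}{\log\log x}\Big). \]
\end{thm}

For $g=2$, the proofs rely only on long-established results. For $g\ge3$, we use at one point (Lemma \ref{lem:nolog}) the extended Riemann hypothesis (ERH): \emph{every nontrivial zero of the Dedekind zeta function of a number field has real part $\frac12$}. A proof of ERH was released by OpenAI in late 2026; see \cite[\S1.4]{Shu26} for the source and for reported checks of its formalization. A second proof is proposed in \cite[Theorem 1.1]{ERH26}. These are very recent preprints, and a reader who prefers not to rely on them should regard the cases $g\ge 3$ as conditional on ERH.

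We now describe the argument. We have $N_\fp=\Nm(\pi_\fp-1)$, where the Frobenius element $\pi_\fp$ lies in the CM field. Ekedahl's geometric sieve \cite{Eke91} reduces Theorem \ref{thm:tail} to the case when $\pi_\fp-1$ is divisible by the $g$th power of a single prime ideal, of norm $\ell$. Analytic estimates handle $\ell=o(\sqrt x)$. For larger $\ell$, we pass to the totally real number
\[ v_\fp=(\pi_\fp-1)(\overline{\pi}_\fp-1). \]
Its conjugates have size up to about $x$ but differ from one another by only $O(\sqrt x)$. Thus $v_\fp$ lies in a thin tube, and we can count the points in the tube that have a large $g$th power divisor.

The two methods meet at $\ell\asymp\sqrt{x}$, where both just fail. A borderline range of this kind is familiar from Hooley's work on primitive roots \cite{Hoo67a} and on power-free values of polynomials \cite{Hoo67b}. We bridge it by a sieve, using the fact that $v_\fp$ is a relative norm. The sieve saves only a small power of $\log x$, so we must also show that $\fp\mapsto v_\fp$ is much closer to being injective than the divisor bound indicates.

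The primes $\ell=o(\sqrt x)$ are treated in \S\ref{sec:small} and the larger primes in \S\S\ref{sec:tech} and \ref{sec:large}. Theorems \ref{thm:surface} and \ref{thm:general} are deduced in \S\ref{sec:deduce}.

\subsection*{Notation} The letters $\ell$, $p$, and $q$ always stand for rational primes. For a number field $M$, we write $\Oo_M$ for its ring of integers and $d_M$ for the absolute value of its discriminant. Without a subscript, $\Nm$ and $\Tr$ are the absolute norm and trace. If $\alpha$ is algebraic, $\|\alpha\|$ is the largest absolute value of a conjugate of $\alpha$. We put $e(t)=e^{2\pi i t}$.

Primes of bad reduction are ignored throughout. Implied constants may depend on $A$ and $k$, and $x$ is always assumed to be large in terms of these.

\section{The small primes in Theorem \ref{thm:tail}}\label{sec:small}
\subsection{Preliminaries}

Until the end of \S\ref{sec:large}, the variety $A$ is as in Theorem \ref{thm:general}. Put $K=\mathrm{End}_k(A)\otimes\Q$ and $n=[k:\Q]$. We first recall what we need from the theory of complex multiplication; see \cite[\S7]{ST68} and \cite[\S8]{Shi98}.

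The Frobenius endomorphism at a prime $\fp$ of good reduction is an element $\pi_\fp\in\Oo_K$, and
\[ \pi_\fp\overline{\pi}_\fp=\Nm(\fp),\qquad N_\fp=\Nm(\pi_\fp-1). \]
The tangent space of $A$ carries commuting actions of $k$ and $K$. For $\beta\in k$, let $\Psi(\beta)\in K$ be the determinant of $\beta$ as a $K$-linear map on that space. Then $\Psi$ is a polynomial map over $\Q$. For each embedding $\sigma$ of $K$ into $\overline{\Q}\subset\C$, there is a set $S_\sigma$ of $n/2$ embeddings of $k$ with
\begin{equation}\label{eq:monomial}
\sigma(\Psi(\beta))=\prod_{\tau\in S_\sigma}\tau(\beta).
\end{equation}
Explicitly, $\tau\in S_\sigma$ when $\sigma$ belongs to the CM type of $A\times_\tau\C$. We have $\rho S_\sigma=S_{\rho\sigma}$ for $\rho\in\Gal(\overline{\Q}/\Q)$. Also,
\begin{equation}\label{eq:distinct}
\text{the $2g$ sets $S_\sigma$ are distinct.}
\end{equation}
Otherwise, the Galois-invariant equivalence relation $S_\sigma=S_{\sigma'}$ would define a proper subfield of $K$ from which the CM type is induced, and $A$ would not be absolutely simple.

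Finally, there is a positive integer $f$, divisible by the primes of bad reduction, with the following property. Extend $\fp\mapsto\pi_\fp$ to a homomorphism $\psi$ from the fractional ideals of $k$ prime to $f$ into $K^\times$. Then
\begin{equation}\label{eq:hecke}
\psi(\beta\Oo_k)=\Psi(\beta)\quad\text{whenever}\quad \beta\equiv1\ \mathrm{mod}^*\ f.
\end{equation}

Let $\Pc(x)$ be the set of degree one primes of $k$ that have norm at most $x$ and do not divide $f$. Only $O(\sqrt x)$ primes of norm at most $x$ lie outside $\Pc(x)$, so it is enough to prove Theorem \ref{thm:tail} for $\fp\in\Pc(x)$. Since $\pi_\fp$ determines $\Nm(\fp)$, at most $n$ primes of $\Pc(x)$ share a given value of $\pi_\fp$.

\begin{lem}\label{lem:param} There is a finite set $\Gamma\subset K^\times$, containing $1$ and independent of $x$, such that every $\fp\in\Pc(x)$ satisfies
\[ \pi_\fp=\gamma\Psi(\beta)\quad\text{for some $\gamma\in\Gamma$ and some $\beta\in\Oo_k$ with $\|\beta\|\ll x^{1/n}$}. \]
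\end{lem}

\begin{proof} Fix an integral ideal in each ray class mod $f$. For one of these ideals $\fc$, we have $\fp\fc=\beta\Oo_k$ with $\beta\equiv 1\pmod f$. The units congruent to $1$ mod $f$ have finite index in $\Oo_k^\times$. After multiplying $\beta$ by such a unit, we can therefore assume that $\|\beta\|\ll\Nm(\fp\fc)^{1/n}$. Now apply \eqref{eq:hecke}, with $\gamma=\psi(\fc)^{-1}$.
\end{proof}

We need two results from sieve theory. The first is Ekedahl's sieve \cite{Eke91}, in the quantitative form due to Bhargava \cite[Theorem 3.3]{Bha14}. We state with it the standard upper bound for the number of points on a variety mod $\ell$.

\begin{lem}\label{lem:ekedahl} Let $\Hc$ be a finite set of integer polynomials in $n$ variables whose common zero set in $\C^n$ has codimension at least $2$. Then $\Hc$ has $O_\Hc(\ell^{n-2})$ common zeros in $\F_\ell^n$. For $H,z\ge2$, the number of integer points of $[-H,H]^n$ that reduce to a common zero of $\Hc$ modulo some prime $\ell>z$ is
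\[ \ll_\Hc H^n/z+H^{n-1}. \]
\end{lem}

The second is a weak form of the Brun--Titchmarsh inequality for ray classes; see \cite[Theorem 4]{HL94} or \cite[Theorem 1.1]{TZ18}.

\begin{lem}\label{lem:BT} There is a constant $c=c(k)>0$ for which the following holds. If $\Nm(\fm)\le x^{c}$, then each of the $h(\fm)$ ray classes of $k$ modulo $\fm$ contains $O(x/(h(\fm)\log x))$ primes of norm at most $x$.
\end{lem}

Fix integral bases of $k$ and $K$. Choose a positive integer $D$ divisible by $2fd_kd_K$, such that every $\gamma\in\Gamma$ is a unit away from $D$ and the coefficients of $\Psi$ lie in $\Z[1/D]$. We call a prime $\ell\nmid D$ a \emph{double divisor} of $\alpha\in\Oo_K$ if the ideal $(\alpha,\ell)$ has norm at least $\ell^2$.

\begin{lem}\label{lem:codim} For each $\gamma\in\Gamma$, there is a set $\Hc_\gamma$ satisfying the hypothesis of Lemma \ref{lem:ekedahl} with the following property. If $\beta\in\Oo_k$ and $\ell$ is a double divisor of $\gamma\Psi(\beta)-1\in\Oo_K$, then the coordinates of $\beta$ form a common zero of $\Hc_\gamma$ mod $\ell$.
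\end{lem}

\begin{proof} Consider the $2g\times 2g$ matrix of multiplication by $\gamma\Psi(\beta)-1$. Its entries are polynomials over $\Z[1/D]$ in the coordinates of $\beta$. Let $\Hc_\gamma$ consist of its minors of order $2g-1$, multiplied by a suitable power of $D$. If $\ell$ is a double divisor, then the matrix has rank at most $2g-2$ mod $\ell$, and so these minors vanish mod $\ell$.

Over $\C$, we can use the coordinates $X_\tau=\tau(\beta)$. By \eqref{eq:monomial}, our matrix is conjugate to the diagonal matrix with entries
\[ \sigma(\gamma)\prod_{\tau\in S_\sigma}X_\tau-1. \]
These polynomials are irreducible, and by \eqref{eq:distinct} no two are proportional. At a common zero of $\Hc_\gamma$, two of them vanish. Hence the common zero set has codimension at least $2$.
\end{proof}

\subsection{The congruence $\pi_\fp\equiv 1$}

Let $\fa$ be an ideal of $\Oo_K$ that divides a power of a rational prime $\ell$. Put
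\[ P(x;\fa)=\#\{\fp\in\Pc(x):\pi_\fp\equiv1\pmod\fa\}. \]
Let $d(\fa)$ be the number of classes mod $\fa$ represented by $\Psi(\beta)$, as $\beta$ runs over the elements of $\Oo_k$ that are prime to $\ell$ and congruent to $1$ mod $f$.

By \eqref{eq:monomial} and \eqref{eq:hecke}, reducing $\psi$ mod $\fa$ gives a homomorphism from the ray class group of $k$ mod $f\,\Nm(\fa)$ to $(\Oo_K/\fa)^\times$. Let $k_\fa$ be the class field belonging to its kernel. Then $[k_\fa:k]\ge d(\fa)$. Apart from $O(1)$ primes above $\ell$, the primes counted by $P(x;\fa)$ lie in the kernel, and so split completely in $k_\fa$. Summing Lemma \ref{lem:BT} over the kernel, we find that for a certain constant $c_0\in(0,\frac12)$,
\begin{equation}\label{eq:BT}
P(x;\fa)\ll\frac{x}{d(\fa)\log x}\qquad\text{if }\Nm(\fa)\le x^{c_0}.
\end{equation}

\begin{lem}\label{lem:degree} The following estimates hold.
\begin{enumerate}
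\item[(i)] If $\fl$ is a prime of $K$ above $\ell$ with ramification index $e_\fl$, then $d(\fl^j)\gg\ell^{\lceil j/e_\fl\rceil}$ for all $j\ge1$.
\item[(ii)] If $\ell\nmid D$, $\fa\mid\ell\Oo_K$, and $\Nm(\fa)\ge\ell^2$, then $d(\fa)\gg\ell^2$.
\end{enumerate}
\end{lem}

\begin{proof} For (i), put $i=\lceil j/e_\fl\rceil$, so that $\fl^j\cap\Z=\ell^i\Z$. The integers $b\equiv1\pmod f$ that are prime to $\ell$ fill out a subgroup of $(\Z/\ell^i\Z)^\times$ of index at most $f$. On that subgroup, $\Psi$ is the map $b\mapsto b^{n/2}$, whose kernel has size at most $n$.

For (ii), every class in $(\Oo_k/\ell\Oo_k)^\times$ has a representative congruent to $1$ mod $f$. So $d(\fa)$ is the size of the image of $\Psi\colon(\Oo_k/\ell\Oo_k)^\times\to(\Oo_K/\fa)^\times$. The domain has $\gg\ell^n$ elements. The kernel has $O(\ell^{n-2})$ elements, by Lemmas \ref{lem:ekedahl} and \ref{lem:codim} with $\gamma=1$.
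\end{proof}

The next estimate will carry us almost to $\ell=\sqrt x$. It is essential that its second term contain no factor of $\log x$.

\begin{lem}\label{lem:nolog} Let $\fl$ be a prime of $K$ of norm $\ell\le\sqrt x$, where $\ell\nmid D$. Then
\[ P(x;\fl^g)\ll \frac{x}{\ell^2}+\sqrt x. \]
\end{lem}

\begin{proof}[Proof for $g=2$] Here the reflex field is a quartic subfield $K^*$ of $k$, and each $S_\sigma$ consists of all the extensions to $k$ of two embeddings of $K^*$ \cite[\S\S8.4--8.5]{Shi98}. Embed $\overline{\Q}$ in $\overline{\Q}_\ell$, and let $\sigma\colon K\to\Q_\ell$ be the embedding belonging to $\fl$. Then $S_\sigma$ is stable under $\Gal(\overline{\Q}_\ell/\Q_\ell)$. The two corresponding embeddings of $K^*$ therefore cut out a two-dimensional direct factor $E$ of $K^*\otimes\Q_\ell$, and
\[ \sigma(\Psi(\beta))=\Nm_{E/\Q_\ell}(\alpha),\qquad\text{where }\alpha=\Nm_{k/K^*}(\beta). \]
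Since $\ell\nmid d_k$, the algebra $E$ is unramified. It is the product of the completions of $K^*$ at the primes dividing an ideal $\fn$ of norm $\ell^2$, and
\[ R:=\Oo_{K^*}/\fn^2=\Oo_E/\ell^2\Oo_E. \]

Fix $\gamma\in\Gamma$, and let $Z$ be the set of $\alpha\in R$ with $\Nm_{E/\Q_\ell}(\alpha)\equiv\sigma(\gamma)^{-1}\pmod{\ell^2}$. Modulo $\ell$, this congruence defines a smooth conic with $\ell\pm1$ points, each of which has $\ell$ lifts to $Z$. By Lemma \ref{lem:param}, it suffices to bound the number of $\alpha\in\Oo_{K^*}$ that reduce into $Z$ and have $\|\alpha\|\le H$, where $H\asymp x^{1/4}$.

Let $\fd$ be the different of $K^*$. Majorize the condition $\|\alpha\|\le H$ by $W(\alpha/H)$, where $W$ is a fixed nonnegative Schwartz function on $K^*\otimes\R$ whose Fourier transform has compact support. By Poisson summation, the number in question is
\begin{equation}\label{eq:poisson}
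\ll\frac{H^4}{\ell^4}\sum_{\substack{\xi\in\fn^{-2}\fd^{-1}\\ \|\xi\|\ll1/H}}|T(\xi)|,\qquad\text{where }T(\xi)=\sum_{\alpha\in Z}e(\Tr(\xi\alpha)).
\end{equation}

We claim that $|T(\xi)|\le2\ell$ when $\xi\notin\fn^{-1}\fd^{-1}$. In that case the character of $R$ appearing in $T(\xi)$ is nontrivial on $\ell R$. So it has the form $\alpha\mapsto e(\Tr_{E/\Q_\ell}(b\alpha)/\ell^2)$ with $b\in R\setminus\ell R$. Since $\ell$ is odd, there is a unit $\omega\in\Oo_E$ of trace $0$. For each $t\in\F_\ell$, multiplication by $1+\ell t\omega$ permutes $Z$. Averaging over $t$ shows that $T(\xi)$ is unchanged if we keep only those $\alpha$ with
\[ \Tr_{E/\Q_\ell}(b\omega\alpha)\equiv0\pmod\ell. \]
This condition describes a line through the origin in $R/\ell R$. Such a line meets our conic in at most two points, which proves the claim.

Distinct elements of a fractional ideal $\fc$ of $K^*$ are at distance at least $\Nm(\fc)^{1/4}$ in the norm $\|\cdot\|$. So $\fc$ contains $O(\rho^4/\Nm(\fc))$ nonzero elements $\xi$ with $\|\xi\|\le\rho$. Consequently, the sum in \eqref{eq:poisson} has $O(1+\ell^2/H^4)=O(1)$ terms with $\xi\in\fn^{-1}\fd^{-1}$, each of size $O(\ell^2)$. It has $O(\ell^4/H^4)$ other terms, each of size at most $2\ell$. Hence \eqref{eq:poisson} is $O(x/\ell^2+\ell)$.
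\end{proof}

\begin{proof}[Proof for $g\ge3$] We use the explicit formula with a smooth weight; compare Ihara's bounds for split primes \cite{Iha83}. Let $M=k_{\fl^g}$ and $d=[M:k]$. Then $d\gg\ell^g$ by Lemma \ref{lem:degree}(i), and $\log d_M\ll d\log x$ by the conductor-discriminant formula.

Fix a smooth function $W\ge0$ with compact support in $(0,\infty)$ and with $W\ge1$ on $[\frac12,1]$. Its Mellin transform $\widetilde W$ is entire and decays rapidly in vertical strips. For $X\ge2$,
\[ \sum_{\mathfrak A\subset\Oo_M}\Lambda(\mathfrak A)\,W\Big(\frac{\Nm(\mathfrak A)}{X}\Big)=\frac1{2\pi i}\int_{\Re s=2}-\frac{\zeta_M'}{\zeta_M}(s)\,\widetilde W(s)X^s\,ds. \]
Move the line of integration to $\Re s=-\frac12$. We pass the pole at $s=1$, the nontrivial zeros, and a zero of order at most $[M:\Q]$ at $s=0$. By \cite[\S\S5--6]{LO77}, the quantity $O(\log d_M+[M:\Q]\log(|t|+2))$ bounds both the number of nontrivial zeros with ordinate in $[t,t+1]$ and the size of $\zeta_M'/\zeta_M$ at $-\frac12+it$. So by ERH, the displayed sum is $O(X+d\sqrt X\log x)$.

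A prime of $k$ that splits completely in $M$ and has norm $p\in(X/2,X]$ contributes at least $d\log p$ to that sum. For $\sqrt x\le X\le x$, there are therefore $O(X/d+\sqrt X)$ such primes. Sum this over $X=x,x/2,x/4,\dots$, and add the $O(\sqrt x)$ primes of norm at most $\sqrt x$.
\end{proof}

\subsection{The proof proper}\label{sec:proper}

In proving Theorem \ref{thm:tail}, we can assume that $y\ge D$. Suppose that $\fp\in\Pc(x)$ and that $\ell^g\mid N_\fp$, where $\ell>y$. If $\ell$ is not a double divisor of $\pi_\fp-1$, then only one prime of $K$ above $\ell$ divides $\pi_\fp-1$, and it has degree one. So one of the following holds:
\begin{enumerate}
\item[(a)] $\ell$ is a double divisor of $\pi_\fp-1$;
\item[(b)] $\fl^g\mid\pi_\fp-1$ for a prime $\fl$ of $K$ of norm $\ell$.
\end{enumerate}
In either case, $\pi_\fp\equiv1\pmod\fa$ for one of $O(1)$ ideals $\fa$ dividing $\ell^g$. By Lemma \ref{lem:degree}, each of these ideals has $d(\fa)\gg\ell^2$. So by \eqref{eq:BT}, the primes $\ell\le(\log x)^2$ account for
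\[ \ll\sum_{\ell>y}\frac{x}{\ell^2\log x}\ll\frac{x}{y\log x} \]
primes $\fp$.

Next, combine Lemmas \ref{lem:param}, \ref{lem:ekedahl}, and \ref{lem:codim}, with $H\asymp x^{1/n}$ and $z=(\log x)^2$. This gives
\begin{equation}\label{eq:double}
\#\{\fp\in\Pc(x):\pi_\fp-1\text{ has a double divisor}>(\log x)^2\}\ll\frac{x}{(\log x)^2},
\end{equation}
which finishes case (a).

For case (b), put
\[ L_1=\frac{\sqrt x}{\log\log x},\qquad L_2=\sqrt x\,(\log x)^{2g(g+1)}. \]
By Lemma \ref{lem:nolog}, the primes $\ell$ with $(\log x)^2<\ell\le L_1$ account for
\[ \ll\sum_{(\log x)^2<\ell\le L_1}\Big(\frac x{\ell^2}+\sqrt x\Big)\ll\frac{x}{\log x\log\log x} \]
primes $\fp$. All of these bounds are acceptable. What remains of Theorem \ref{thm:tail} is case (b) with $\ell>L_1$.

\section{Technical preliminaries for the large primes}\label{sec:tech}

\subsection{Background and notation} Let $F$ be the maximal totally real subfield of $K$, so that $[F:\Q]=g$. We identify $u\in F$ with the vector $(u_1,\dots,u_g)\in\R^g$ of its conjugates. Define
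\[ \Bc=\{u\in\R^g:|u_1|\le4x\ \text{ and }\ |u_i-u_1|\le4\sqrt x\text{ for }2\le i\le g\}. \]
This is a symmetric convex body of volume $\asymp x^{(g+1)/2}$. If $\fp\in\Pc(x)$ has norm $p$, then
\begin{equation}\label{eq:vp}
v_\fp:=\Nm_{K/F}(\pi_\fp-1)=p-1-\Tr_{K/F}(\pi_\fp-1).
\end{equation}
Every conjugate of $\pi_\fp$ has absolute value $\sqrt p$, and so $v_\fp$ is a nonzero point of $\Oo_F\cap\Bc$.

Let $\widetilde K$ be the normal closure of $K$, and put
\[ \kappa=\frac{1}{2[\widetilde K:\Q]}. \]
Complex conjugation is central in $\Gal(\widetilde K/\Q)$. Let $\Qc$ be the set of primes $q$, unramified in $\widetilde K$, whose Frobenius is complex conjugation. This set has density $2\kappa$. Each $q\in\Qc$ splits completely in $F$, and the primes of $F$ above $q$ are inert in $K$.

\subsection{The fibers of the map $\fp\mapsto v_\fp$}

A typical $v_\fp$ should be the relative norm of about $(\log x)^{\log 2}$ elements of $\Oo_K$, which is more than we can afford. However, few of these elements can have the form $\pi_{\fp'}-1$. The hypothesis $g\ge2$ is crucial here.

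\begin{lem}\label{lem:fibers} There is a set $\Gc\subset\Pc(x)$ with
\[ \#(\Pc(x)\setminus\Gc)\ll\frac{x}{\log x\log\log x} \]
on which the map $\fp\mapsto v_\fp$ takes each value $O((\log x)^{\kappa/2})$ times.
\end{lem}

\begin{proof} Put
\[ U=\frac{\kappa}{6g}\log\log x,\qquad w=x^{1/U},\qquad \eta=\frac1{4n}. \]
Factor $(\pi_\fp-1)\Oo_K=\fs_\fp\fr_\fp$, where the primes dividing $\fs_\fp$ lie above rational primes $\ell\le w$ and those dividing $\fr_\fp$ lie above rational primes $\ell>w$. We obtain $\Gc$ by discarding three sets of primes.

First, discard $\fp$ if $\fs_\fp$ is divisible by a prime power of norm exceeding $x^{c_0/2}$. For a prime $\fl$ above $\ell\le w$, let $\fl^j$ be the smallest such power. Since $w=x^{o(1)}$, we have $\Nm(\fl^j)\le x^{c_0/2}w^{2g}\le x^{c_0}$. By Lemma \ref{lem:degree}(i), $d(\fl^j)\gg\Nm(\fl^j)^{1/2g}$. So by \eqref{eq:BT}, we have discarded $O(w\,x^{1-c_0/4g})$ primes.

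Second, discard $\fp$ if $\Nm(\fs_\fp)>x^\eta$. Summing over the $\fp$ that survived the first step, and using \eqref{eq:BT} and Lemma \ref{lem:degree}(i) again, we get
\[ \sum_\fp\log\Nm(\fs_\fp)\ll\frac{x}{\log x}\sum_{\ell\le w}\sum_{j\ge1}\frac{\log\ell}{\ell^{\lceil j/2g\rceil}}\ll\frac{x\log w}{\log x}=\frac xU. \]
Hence the second step discards $O(x/(U\log x))$ further primes.

For the third step, let $\Theta$ be the set of $\theta\in K$ for which $\theta\overline\theta=1$ and $\theta\Oo_K$ is a quotient of two integral ideals of norm at most $x^\eta$. By Kronecker's theorem, two elements of $\Theta$ generating the same ideal differ by a root of unity. Thus $\#\Theta\ll x^{2\eta}$. Discard $\fp$ if
\begin{equation}\label{eq:rational}
\Tr_{K/F}\big((\theta-1)(\pi_\fp-1)\big)\in\Q\qquad\text{for some }\theta\in\Theta\setminus\{1\}.
\end{equation}
To count these primes, choose embeddings $\sigma_1,\sigma_2$ of $K$ with different restrictions to $F$, and write $\pi_\fp=\gamma\Psi(\beta)$ as in Lemma \ref{lem:param}. The trace in \eqref{eq:rational} has the same image under $\sigma_1$ and $\sigma_2$. So with $X_\tau=\tau(\beta)$,
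\[ \sum_{\sigma\in\{\sigma_1,\overline\sigma_1\}}\sigma(\theta-1)\Big(\sigma(\gamma)\prod_{\tau\in S_\sigma}X_\tau-1\Big)=\sum_{\sigma\in\{\sigma_2,\overline\sigma_2\}}\sigma(\theta-1)\Big(\sigma(\gamma)\prod_{\tau\in S_\sigma}X_\tau-1\Big). \]
The four monomials here are distinct by \eqref{eq:distinct}, and their coefficients are nonzero. So for fixed $\theta$ and $\gamma$, the coordinates of $\beta$ are a zero of a nonzero polynomial of degree $n/2$. Whatever its coefficients, such a polynomial has $O(x^{1-1/n})$ integer zeros in a box of side $O(x^{1/n})$. The third step therefore discards $O(x^{2\eta+1-1/n})=O(x^{1-1/2n})$ primes.

Let $\Gc$ be the set of remaining primes. Suppose that $\fp,\fp'\in\Gc$ have $v_\fp=v_{\fp'}$ and $\fr_\fp=\fr_{\fp'}$. Then $\theta=(\pi_{\fp'}-1)/(\pi_\fp-1)$ belongs to $\Theta$. Subtracting the two instances of \eqref{eq:vp} gives
\[ \Tr_{K/F}\big((\theta-1)(\pi_\fp-1)\big)=\Nm(\fp')-\Nm(\fp)\in\Z. \]
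Since $\fp$ survived the third step, $\theta=1$. Thus, on $\Gc$, the pair $(v_\fp,\fr_\fp)$ determines $\pi_\fp$.

It remains to count the possibilities for $\fr_\fp$ when $v_\fp=v$ is given. The ideal $v\Oo_K$ has norm at most $(4x)^{2g}$. Counting multiplicity, it thus has at most $3gU$ prime factors of norm exceeding $w$. As $\fr_\fp$ is a product of some of these, there are at most $2^{3gU}\le(\log x)^{\kappa/2}$ possibilities.
\end{proof}

\subsection{Counting points in the tube}

We now bound the number of points of $\Oo_F\cap\Bc$ that lie in $\fb^g$, for an ideal $\fb$ of $\Oo_F$. The exponent $g$ enters through the following observation. A nonzero $u\in\fb^g$ has $|u_1\cdots u_g|\ge\Nm(\fb)^g$, and so
\begin{equation}\label{eq:spacing}
\max_i|u_i|\ge\Nm(\fb).
\end{equation}
When $\Nm(\fb)\ge\sqrt x$, this shows that $\fb^g\cap\Bc$ has $O(x/\Nm(\fb))$ nonzero points. That bound falls just short of what we need, and we improve on it in two ways.

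The first improvement applies when $\Nm(\fb)$ is close to $\sqrt x$. Let $\Vc$ be the set of $v\in\Oo_F\cap\Bc$ that are not divisible by any prime of $F$ lying above a prime $q\in\Qc$ with $q>(\log x)^2$.

\begin{lem}\label{lem:middle} If $L_1<\Nm(\fb)\le L_2$, then
\[ \#(\Vc\cap\fb^g)\ll\frac{x}{\Nm(\fb)}\cdot\frac{(\log\log x)^{g-1}}{(\log x)^{\kappa}}. \]
\end{lem}

\begin{proof} Write $B=\Nm(\fb)$. Cut $2\Bc$ into cells by dividing the ranges of $u_1$ and of each $u_i-u_1$ into intervals of length at most $B/3$. By \eqref{eq:spacing}, a cell contains at most one point of $\fb^g$. Hence
\begin{equation}\label{eq:cells}
\#(\fb^g\cap2\Bc)\ll\frac xB\Big(1+\frac{\sqrt x}{B}\Big)^{g-1}\ll\frac xB(\log\log x)^{g-1}.
\end{equation}

Let $J=\lfloor x^{1/3g}\rfloor$. The body $J^{-1}\Bc$ has volume $\gg x^{g/2+1/6}$, while the lattice $\fb^g$ has covolume $\sqrt{d_F}\,B^g=x^{g/2+o(1)}$. By Minkowski's theorem, there is a nonzero $u\in\fb^g\cap J^{-1}\Bc$. If $v\in\Vc\cap\fb^g$ and $1\le j\le J$, then $v-ju\in\fb^g\cap2\Bc$. Therefore
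\begin{equation}\label{eq:lines}
J\cdot\#(\Vc\cap\fb^g)\le\sum_{v_0\in\fb^g\cap2\Bc}\#\{1\le j\le J:v_0+ju\in\Vc\}.
\end{equation}

Fix $v_0$. Let $q\in\Qc$ satisfy $(\log x)^2<q\le J$ and $q\nmid\Nm(u)$, and choose a prime $\fq$ of $F$ above $q$. Then $\Oo_F/\fq=\F_q$ and $u\notin\fq$. So the condition $\fq\nmid v_0+ju$ excludes one residue class of $j$ mod $q$. The nonzero integer $\Nm(u)$ has $O(\log x)$ prime factors, and those exceeding $(\log x)^2$ have reciprocal sum $o(1)$. The primes $q$ under consideration thus satisfy
\[ \sum\frac1q=(2\kappa+o(1))\log\log x. \]
By Brun's upper bound sieve \cite[Theorem 2.2]{HR74}, each summand in \eqref{eq:lines} is
\[ \ll J\prod_q\Big(1-\frac1q\Big)\ll\frac{J}{(\log x)^{\kappa}}. \]
The lemma now follows from \eqref{eq:cells}.
\end{proof}

The second improvement applies when $\Nm(\fb)$ is appreciably larger than $\sqrt x$. We show that for most $\fb$, the points of $\fb^g\cap\Bc$ are spaced much more widely than \eqref{eq:spacing} requires. To count the exceptions, we fix the cofactor of the $g$th power and let the base vary. This exchange goes back at least to Estermann \cite{Est31}; for divisors of $\pi_\fp-1$ on CM elliptic curves, it is used by Freiberg and Pollack \cite{FP15}.

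\begin{lem}\label{lem:large} Let $L\ge16\sqrt x$. The number of nonzero $v\in\Oo_F\cap\Bc$ that lie in $\fb^g$ for some ideal $\fb$ with $L<\Nm(\fb)\le2L$ is
\[ \ll x\,(\sqrt x/L)^{\frac{1}{g(g+1)}}. \]
\end{lem}

\begin{proof} Put $\epsilon=\sqrt x/L$ and $\Delta=\epsilon^{-\frac1{g(g+1)}}$. Let $L<\Nm(\fb)\le2L$. If $u$ is a nonzero element of $\fb^g\cap2\Bc$, then \eqref{eq:spacing} gives
\begin{equation}\label{eq:first}
|u_1|>L-8\sqrt x\ge L/2.
\end{equation}
Call $\fb$ \emph{exceptional} if some such $u$ has $|u_1|\le\Delta L$.

By \eqref{eq:first}, the first coordinates of the points of $\fb^g\cap\Bc$ are more than $L/2$ apart. One of these points is $0$, and so there are $O(x/L)$ nonzero points. If $\fb$ is not exceptional, the same argument gives $O(x/(\Delta L))$. There are $O(L)$ ideals $\fb$ in all, so the nonexceptional ones contribute $O(x/\Delta)$.

To count the exceptional ideals, fix an integral ideal in each ideal class of $F$. For one of these ideals $\fc$, we have $\fb\fc=\lambda\Oo_F$. By the unit theorem, we can assume that $|\lambda_i|\asymp L^{1/g}$ for every $i$. If $u$ shows $\fb$ to be exceptional, then
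\[ u=\lambda^g\mu,\qquad\text{where }0\ne\mu\in\fc^{-g}\text{ and }\|\mu\|\ll\Delta. \]
There are $O(\Delta^g)$ choices for the pair $(\fc,\mu)$. Fix one of them, and put $a=|\mu_2/\mu_1|^{1/g}$. By \eqref{eq:first}, $|u_2/u_1-1|\le16\epsilon$. Taking absolute values and $g$th roots, we get $a|\lambda_2/\lambda_1|=1+O(\epsilon)$. So for one choice of sign,
\[ \lambda_1\pm a\lambda_2\ll\epsilon L^{1/g}. \]
Thus $\lambda$ lies in a ball of radius $O(L^{1/g})$ and within distance $O(\epsilon L^{1/g})$ of one of two fixed hyperplanes. The number of such points of the lattice $\Oo_F$ is
\[ \ll L^{1-1/g}(1+\epsilon L^{1/g})=L(L^{-1/g}+\epsilon)\ll L\epsilon^{1/g}. \]
Since $\lambda$ and $\fc$ determine $\fb$, there are $O(\Delta^gL\epsilon^{1/g})$ exceptional ideals. They contribute $O(x\Delta^g\epsilon^{1/g})=O(x/\Delta)$, by the choice of $\Delta$.
\end{proof}

\section{The large primes in Theorem \ref{thm:tail}}\label{sec:large}

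We return to the case left over in \S\ref{sec:proper}. We must count those $\fp\in\Pc(x)$ for which $\fl^g\mid\pi_\fp-1$, where $\fl$ is a prime of $K$ of prime norm $\ell>L_1$. By Lemma \ref{lem:fibers} and \eqref{eq:double}, we can assume that $\fp\in\Gc$ and that $\pi_\fp-1$ has no double divisor exceeding $(\log x)^2$.

For these $\fp$, we have $v_\fp\in\Vc$. Indeed, suppose that a prime $\fq$ of $F$ above $q\in\Qc$ divides $v_\fp$, where $q>(\log x)^2$. Since $\fq$ is inert in $K$, the prime $\fq\Oo_K$ divides $\pi_\fp-1$. Its norm is $q^2$, and so $q$ is a double divisor, contrary to assumption.

Also, $\fb=\fl\cap\Oo_F$ is a prime of norm $\ell$, and taking relative norms shows that $v_\fp\in\fb^g$. By Lemma \ref{lem:middle}, the number of values of $v_\fp$ arising from $\ell\le L_2$ is
\[ \ll\frac{x(\log\log x)^{g-1}}{(\log x)^\kappa}\sum_{L_1<\ell\le L_2}\frac1\ell\ll\frac{x(\log\log x)^{g}}{(\log x)^{1+\kappa}}. \]
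For $\ell>L_2$, we apply Lemma \ref{lem:large} with $L=2^jL_2$, for $j=0,1,2,\dots$. The resulting bounds form a geometric series with sum
\[ \ll x\,(\sqrt x/L_2)^{\frac1{g(g+1)}}=\frac{x}{(\log x)^2}. \]

By Lemma \ref{lem:fibers}, each value of $v_\fp$ comes from $O((\log x)^{\kappa/2})$ primes in $\Gc$. So the number of primes under consideration is
\[ \ll\frac{x(\log\log x)^g}{(\log x)^{1+\kappa/2}}\ll\frac{x}{\log x\log\log x}. \]
This completes the proof of Theorem \ref{thm:tail}.

\section{The densities in Theorems \ref{thm:surface} and \ref{thm:general}}\label{sec:deduce}

\subsection{Proof of Theorem \ref{thm:general}}
Fix $y$. By Theorem \ref{thm:tail}, the primes with $N_\fp$ $g$-free have lower density at least $\delta_g(A,y)-O(1/y)$. Their upper density is at most $\delta_g(A,y)$. Letting $y\to\infty$ gives the asymptotic formula.

For the positivity statement, we show that
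\begin{equation}\label{eq:half}
\delta_g(A)\ge\tfrac12\,\delta_g(A,y)\qquad\text{for all large }y.
\end{equation}
Let $y\ge D$ and $m=f\prod_{\ell\le y}\ell^g$. By \eqref{eq:hecke}, whether a prime $\fp\nmid m$ has $\ell^g\nmid N_\fp$ for all $\ell\le y$ depends only on its ray class mod $m$.

Now let $\ell>y$, and let $\fa\mid\ell^g$ be one of the $O(1)$ ideals arising in cases (a) and (b) of \S\ref{sec:proper}. The reduction of $\psi$ mod $\fa$ is a homomorphism on the ray class group mod $m\ell^g$. By the Chinese remainder theorem, it takes at least $d(\fa)\gg\ell^2$ values on the classes that become trivial mod $m$. Primes are equidistributed among ray classes. So within each class mod $m$, those with $\ell^g\mid N_\fp$ have relative density $O(1/\ell^2)$, with a constant independent of $y$. Summing over $y<\ell\le y'$ gives
\[ \delta_g(A,y')\ge(1-O(1/y))\,\delta_g(A,y) \]
for every $y'>y$, and \eqref{eq:half} follows.

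Suppose that $N_\fp$ is $g$-free for infinitely many $\fp$, and fix $y$ as in \eqref{eq:half}. One of these primes $\fp$ does not divide $m$. By \eqref{eq:det} and the Chebotarev density theorem for $k(A[m])/k$, a positive proportion of primes $\fp'$ have $N_{\fp'}\equiv N_\fp\pmod m$. Hence $\delta_g(A,y)>0$, and so $\delta_g(A)>0$.

\subsection{Proof of Theorem \ref{thm:surface}}
Let $K=\mathrm{End}_{\overline k}(A)\otimes\Q$. Since $A$ is absolutely simple, $K$ is a quartic CM field with no imaginary quadratic subfield \cite[\S8.4]{Shi98}. Let $k'$ be the field of definition of the endomorphisms of $A$. Then $k'/k$ is Galois, and its group acts faithfully on $K$. It suffices to consider degree one primes $\fp$, of odd norm $p$, that are unramified in $k'$. Let $\fP$ be a prime of $k'$ above $\fp$, and let $h\in\{1,2,4\}$ be its residue degree over $\fp$.

If $h=1$, then $N_\fp=N_\fP$. These primes are covered by Theorem \ref{thm:tail}, applied over $k'$.

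Suppose that $h>1$. A Frobenius element $\phi$ at $\fp$ acts on a Tate module of $A$. It is semilinear with respect to an automorphism $s$ of $K$ of order $h$, and $\phi^h$ acts as $\pi_\fP$. Since $\phi$ commutes with $\phi^h$, the element $\pi_\fP$ is fixed by $s$. Every proper subfield of $K$ is real, and so $\pi_\fP=\pm p^{h/2}$. After extending scalars, $\phi$ permutes the four eigenlines of $K$ in cycles of length $h$. Its characteristic polynomial is therefore $(X^h-\pi_\fP)^{4/h}$. Setting $X=1$ and recalling that $N_\fp>0$, we find that
\[ N_\fp=(p\pm1)^2\quad\text{if }h=2,\qquad N_\fp=p^2+1\quad\text{if }h=4. \]

When $h=2$, we have $4\mid N_\fp$. These primes contribute neither to our count nor to $\delta_2(A,y)$ for any $y\ge2$.

When $h=4$, we count the primes $p\le x$ with $\ell^2\mid p^2+1$ for some $\ell>y$, following Estermann \cite{Est31}. For a given $\ell$, these $p$ lie in at most two classes mod $\ell^2$. By the Brun--Titchmarsh inequality, the range $\ell\le(\log x)^2$ contributes $O(x/(y\log x))$. The range $(\log x)^2<\ell\le x^{2/3}$ contributes
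\[ \ll\sum_{(\log x)^2<\ell\le x^{2/3}}\Big(\frac{x}{\ell^2}+1\Big)\ll\frac{x}{(\log x)^2}. \]
If $\ell>x^{2/3}$, then $p^2-b\ell^2=-1$ for a positive integer $b\le2x^{2/3}$. For each $b$, this Pell equation has $O(\log x)$ solutions with $p\le x$.

Thus the primes with $h\ne2$ obey the bound of Theorem \ref{thm:tail}, and the asymptotic formula follows as before.

Positivity also follows as before, once we check \eqref{eq:half}. We do this separately for each value of $h$. For $h=1$, it is \eqref{eq:half} over $k'$. For $h=2$, both sides vanish. For $h=4$, put $m=\prod_{\ell\le y}\ell^2$, with $y$ large. If $\ell>y$, then $\ell$ is unramified in $k'(\zeta_m)$ and totally ramified in $\Q(\zeta_{\ell^2})$. So $p$ is equidistributed in $(\Z/\ell^2\Z)^\times$, independently of $h$ and of the class of $p$ mod $m$. The condition $\ell^2\mid p^2+1$ then has relative density at most $2/(\ell^2-\ell)$, and we sum this over $\ell>y$. The proof is complete.

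\begin{remark} Defining the endomorphisms over the ground field does not force the density to vanish. Let $A_0/\Q(\zeta_5)$ be the Jacobian of $Y^2=X^5+1$. Choose a Galois extension $k_1/\Q(\zeta_5)$ whose group is the alternating group on nine letters, and let $k$ be the fixed field of an element of order $10$. Let $A/k$ be the twist of $A_0$ by an isomorphism from $\Gal(k_1/k)$ onto $\langle-\zeta_5\rangle\subset\mathrm{Aut}(A_0)$. The torsion points of $A_0$ generate an abelian extension of $\Q(\zeta_5)$, which is linearly disjoint from $k_1$. So some element of $\Gal(\overline k/k)$ acts as $-\zeta_5$ on all of the torsion of $A$. Since $\Nm(1+\zeta_5)=1$, \eqref{eq:det} shows that $\delta_2(A,y)>0$ for every $y$. Hence $\delta_2(A)>0$, by \eqref{eq:half}.
\end{remark}

\begin{remark} Theorem \ref{thm:tail} also gives the expected density of $r$-free orders for every $r\ge g$. We have not been able to treat any $r<g$, and so the squarefree problem remains open in dimension $3$ and above. The obstruction is that \eqref{eq:spacing} weakens to $\max_i|u_i|\ge\Nm(\fb)^{r/g}$. When $\Nm(\fb)$ is near $\sqrt x$, the tube then contains too many lattice points by a power of $x$.
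\end{remark}

\end{document}
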